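\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bs}{\mathbf{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\h}{\mathfrak{h}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Completeness of the duality between St\"ackel systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Replacing one row of a St\"ackel matrix changes the time and preserves the trajectories. We prove a converse. For any St\"ackel system with rational data and non-algebraic trajectories, every algebraic change of the time that makes the solutions meromorphic is such a duality, up to a polynomial or exponential substitution in the time variable. For uniform systems we find a necessary and sufficient condition on the Abel map for such a change to exist. As examples, the polynomial potentials separable in elliptic and parabolic coordinates are classified. In particular, no algebraic change of the time and of the variables gives the quintic Ramani--Dorizzi--Grammaticos potential the Painlev\'e property.

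\section{Introduction}
Kowalewski found her top by requiring that the solutions be meromorphic functions of the complex time. Many integrable systems fail this requirement. Ramani, Dorizzi and Grammaticos \cite{rdg} gave polynomial potentials that are integrable although their solutions have movable algebraic branch points, and this behaviour became known as the weak Painlev\'e property.

Sometimes the branching is an artefact of the time variable. The coupling constant metamorphosis \cite{hgdr}, or St\"ackel transform \cite{bkm}, turns the Holt system into a H\'enon--Heiles system with meromorphic solutions. It is natural to ask whether a simultaneous change of the time and of the dependent variables can always remove the branching, and which changes can do so; see \cite{rgb,gor} and the introduction of \cite{ts}.

Tsiganov \cite{ts} showed that two St\"ackel systems whose matrices differ in the first row are related by a change of the time. He connected this duality with the Abel map, and pointed out that other non-canonical changes of the time exist. The duality was later extended to several rows and to general separation relations \cite{sb,bm}. These works construct transformations but do not restrict the possible ones. In another direction, the weak Painlev\'e property of separable systems was explained by motion on strata of Jacobians \cite{van,af,bef}. There the time is fixed.

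Arbitrary rational vector fields with single-valued solutions are understood on surfaces \cite{gr,gui}, and this theory overlaps with our results for two degrees of freedom. In higher dimensions there are results on invariant surfaces \cite{rr} and on complete vector fields on $(\bC^*)^n$ \cite{and}.

In this paper we show, for any number $n$ of degrees of freedom, that the duality of \cite{ts} is the only source of changes of the time that restore the Kowalewski--Painlev\'e property. Unless all trajectories are algebraic, any such algebraic change is a duality up to an elementary substitution in the time (Proposition~\ref{p1}). For uniform systems such a change exists exactly when a certain quotient of a generalized Jacobian has dimension at most $n$, and auxiliary dependent variables do not help (Proposition~\ref{p2}). For differentials of the first kind, single-valuedness of the solutions already forces the change to be a duality (Proposition~\ref{p3}). For polynomial potentials the criterion becomes an inequality for a degree (Proposition~\ref{p4}).

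The main tool is Bloch's argument for entire curves, in the logarithmic form due to Noguchi \cite{nog,nw}, combined with Kolchin's Galois theory \cite{kol}. The idea of using growth estimates to split off a smaller system appears in \cite{and}.

\section{Duality and changes of the time}
Let $n\ge2$, let $\bs=[s_{kj}(q_j)]$ be a nondegenerate St\"ackel matrix with inverse $[c_{jk}]$, and let $U_j(q_j)$ be potentials. All the $s_{kj}$ and $U_j$ are assumed rational. The integrals of motion are
\[
I_k=\sum_{j=1}^n c_{jk}\,(p_j^2+U_j),\qquad H=I_1 .
\]
We fix a complex level $I_k=\alpha_k$. On it
\[
p_j^2=F_j(q_j)=\sum_k\alpha_k s_{kj}(q_j)-U_j(q_j),
\]
and we assume $F_j\not\equiv0$. Let $\C_j$ be the compact Riemann surface of this curve, or of one of its components if $F_j$ is a square. Put
\[
X=\C_1\times\dots\times\C_n,\qquad
\omega_{kj}=\frac{s_{kj}(q_j)\,dq_j}{2p_j},\qquad \omega_k=\sum_j\omega_{kj}.
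\]
Since $\dot q_j=2c_{j1}p_j$, the equations of motion on $X$ are
\begin{equation}\label{eqm}
\omega_1=dt,\qquad \omega_2=\dots=\omega_n=0 .
\end{equation}
We call the $\omega_{kj}$ with $k\ge2$ the {\it trajectory differentials}. The system is {\it uniform} if $\C_j$ and $\omega_{kj}$ do not depend on $j$.

Recall the duality of \cite{ts}. Replace the first row of $\bs$ by rational functions $\tilde s_{1j}(q_j)$ so that the new matrix $\widetilde\bs$ is nondegenerate, and absorb $\alpha_1s_{1j}$ into the potentials. The {\it dual system} has the Hamiltonian
\[
\widetilde H=\frac{\det\bs}{\det\widetilde\bs}\,(H-\alpha_1).
\]
Its level $(0,\alpha_2,\dots,\alpha_n)$ is again $X$, with the same trajectories. Its time $\tau$ is given along them by
\begin{equation}\label{dual}
d\tau=\sum_j\frac{\tilde s_{1j}(q_j)\,dq_j}{2p_j},\qquad
dt=\frac{\det\bs}{\det\widetilde\bs}\,d\tau .
\end{equation}

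We compare these transformations with a much larger class. A {\it change of the time} consists of an irreducible algebraic variety $Y$, a rational vector field $\xi$ on $Y$, and a finite extension $L$ of the function field $\bC(Y)$ that contains $\bC(X)$. We require that the unique extension of $\xi$ to $L$ satisfy
\[
\omega_1(\xi)=v\ne0,\qquad \omega_2(\xi)=\dots=\omega_n(\xi)=0 .
\]
Thus $p_j,q_j$ are algebraic functions of the new dependent variables, and the time $\sigma$ of $\xi$ satisfies $dt=v\,d\sigma$.

We call the change {\it algebraic} if $\dim Y=n$. Then $v$ is an arbitrary nonzero algebraic function of the coordinates and momenta. If $\dim Y>n$, there are {\it auxiliary variables}, and $v$ may be defined by algebraic differential equations coupled to the motion. The $I_k$ stay constant after any change of the time, so a change defined on the whole phase space restricts to a general level.

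We say that the change {\it restores the Kowalewski--Painlev\'e property} if all solutions of $\xi$ that start in some nonempty open set $D\subset Y$ are meromorphic on the whole $\sigma$-plane. Here $D$ is open in the usual topology, and we shrink it freely.

\section{Duality and the generalized Abel map}
We use the following standard facts \cite{serre}. A connected commutative algebraic group is an extension, locally trivial in the Zariski topology, of an abelian variety by $(\bC^*)^r\times\bC^s$. We call $\bC^s$ its {\it vector part}. The quotient by the vector part is semi-abelian. The derivative $f'$ of a curve $f$ in the group is regarded as a function with values in the Lie algebra.

For a connected algebraic subgroup $\Gamma$, let $\Gamma^{\rm t}$ be the Zariski closure of its torsion. It is connected, and it is nontrivial unless $\Gamma$ is a vector group. It is determined by the subgroup $\pi_1(\Gamma)$ of the period lattice. Hence a given group has only countably many subgroups of the form $\Gamma^{\rm t}$.

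On each $\C_j$ take the smallest effective divisor that bounds the poles of the trajectory differentials, and let $J_j$ be the corresponding generalized Jacobian. It is generated by the image of the curve. Its invariant forms correspond to the differentials with poles bounded by the divisor \cite[Ch.~V]{serre}. So $\omega_2,\dots,\omega_n$ come from invariant forms on $J_1\times\dots\times J_n$. Let $B$ be the largest connected algebraic subgroup on which these forms vanish, and put
\[
G=(J_1\times\dots\times J_n)/B .
\]
The Abel maps $\A_j$ of the curves give a rational map $\A=\sum_j\A_j$ from $X$ to $G$. We use the same letter for an invariant form on $G$ and for its pull-back. Let $\h$ be the subspace of the Lie algebra of $G$ defined by $\omega_2=\dots=\omega_n=0$. By construction:
\begin{itemize}
\item[(M)] $\h$ contains the Lie algebra of no nontrivial connected algebraic subgroup of $G$.
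\end{itemize}
The group $G$ is an abelian variety if the trajectory differentials are holomorphic. It is semi-abelian if they have at most simple poles. Let $W$ be the Zariski closure of $\A(X)$. Since $\omega_2,\dots,\omega_n$ are independent, $\dim W$ equals $n-1$ or $n$.

\begin{lemma}\label{l1}
A rational map $\varphi$ from an irreducible variety to $G$ whose differential takes values in $\h$ is constant.
\end{lemma}
\begin{proof}
After a translation the image contains $0$. It then generates a connected algebraic subgroup, which is dominated by a map $(x_1,\dots,x_m)\mapsto\sum\pm\varphi(x_i)$. The Lie algebra of this subgroup lies in $\h$, so the subgroup is trivial by (M).
\end{proof}

This has two consequences. First, if $F_j$ is not a square, the trajectory differentials on $\C_j$ are odd under the involution $\iota:p_j\mapsto-p_j$. By the lemma $\A_j+\A_j\circ\iota$ is constant. Hence every invariant form $\theta$ on $G$ pulls back to a form of the shape (\ref{dual}). This is automatic in the variables for which $F_j$ is a square. Thus {\it every invariant form that does not vanish identically on the trajectories is the time form $d\tau$ of a dual system}.

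Second, $\A$ is constant on algebraic trajectories. If $\dim W=n-1$, the trajectories are the fibres of $\A$. So the trajectories are all algebraic exactly when $\dim W=n-1$.

The next lemma shows that meromorphic solutions in any variables give entire curves in $G$.

\begin{lemma}\label{l2}
Suppose that a change of the time, possibly with auxiliary variables, restores the Kowalewski--Painlev\'e property. Let $\Phi(\sigma,y)$ be the flow of $\xi$. After shrinking $D$, each curve $f_y(\sigma)=\A(\Phi(\sigma,y))$, $y\in D$, extends to a holomorphic map $\bC\to W$.
\end{lemma}
\begin{proof}
Take for $D$ a small ball, and fix near it a branch of the functions in $L$ on which $\xi$, $\A$ and the $\omega_k$ are holomorphic. Rothstein's theorem \cite{roth} says that a holomorphic function on $\{|\sigma|<\varepsilon\}\times D$ extends meromorphically to $\bC\times D$ if it extends meromorphically to $\bC$ for each fixed $y\in D$. Let $K\subset L$ be the field of those $g$ for which $g\circ\Phi$ extends meromorphically to $\bC\times D$. Then $K\supset\bC(Y)$.

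Choose a transcendence basis $y_i$ of $\bC(Y)$ and write $\omega_k=\sum a_{ki}\,dy_i$ with $a_{ki}\in L$. For $k\ge2$ the form $\omega_k$ is closed and annihilates $\xi$. So $\Phi^*\omega_k$ is the pull-back of a form on $D$, and it extends to $\bC\times D$. The forms $d(y_i\circ\Phi)$ are meromorphic and independent. By Cramer's rule $a_{ki}\in K$.

It follows that the $N=[L:K]$ conjugates of $\A$ over $K$ all induce the same forms $\omega_2,\dots,\omega_n$. By Lemma~\ref{l1} they differ by constants. Their sum is defined over $K$, and hence so is $N\A$. Therefore $g=Nf_y$ is a meromorphic curve on $\bC$, with $g'\in\h$.

We show that $g$ never leaves $G$. Near a point $\sigma_0$ its projection to the abelian quotient is holomorphic. In a local trivialization write $g=g_0+(x,u)$, where $g_0$ is holomorphic and the components of $x\in(\bC^*)^r$ and $u\in\bC^s$ are meromorphic. The polar part of $g'$ is that of $(x'/x,u')$, and each of its Laurent coefficients lies in $\h$. The residue is $(\nu,0)$, where $\nu\in\mathbb Z^r$ is the vector of orders of $x$. The higher coefficients lie in $\bC^s$. Each of these vectors, if nonzero, spans the Lie algebra of a one-dimensional algebraic subgroup. By (M) they all vanish. So $g$ is holomorphic at $\sigma_0$ with values in $G$.

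Multiplication by $N$ is an unramified covering of $G$. Hence $f_y$ extends to $\bC$, and it stays in $W$ by the identity theorem.
\end{proof}

Now let $f$ be a holomorphic map from $\bC$ to any connected commutative algebraic group, and let $Z$ be the Zariski closure of its image. Let $\bC(f)$ be the field generated by the coordinates of $f$. Let $E$ be the field generated over $\bC$ by the components of $f',f'',\dots$. By Kolchin's theory of $G$-primitive extensions \cite[Ch.~VI]{kol}, the differential Galois group of $E(f)$ over $E$ is an algebraic subgroup acting on $f$ by translations. Its identity component $\Gamma=\Gamma(f)$ has the following properties:
\begin{equation}\label{kol}
Z+\Gamma=Z,\qquad \dim\Gamma={\rm tr.deg}_E\,E(f),\qquad
f\bmod\Gamma\ \text{ is algebraic over }E .
\end{equation}

\begin{lemma}\label{l3}
Suppose that $f$ is not constant and that $f'$ takes values in a subspace which meets the Lie algebra of the vector part trivially. Then $\Gamma(f)^{\rm t}\ne0$.
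\end{lemma}
\begin{proof}
Let $\hat f$ be the projection of $f$ to the semi-abelian quotient. By hypothesis the components of $f'$ are linear combinations of those of $\hat f'$. In particular $\hat f$ is not constant.

Let $T(r,\cdot)$ be the Nevanlinna characteristic. The lemma on logarithmic forms \cite{nog,nw} says that the components of $\hat f'$ have characteristic $O(\log^+T(r,\hat f)+\log r)$ outside a set of $r$ of finite measure. This bound is preserved by differentiation and by algebraic operations, so it holds for every meromorphic function algebraic over $E$.

If $\Gamma(f)$ were a vector group, $\hat f$ would be algebraic over $E$ by (\ref{kol}). Then $T(r,\hat f)=O(\log r)$ along a sequence $r\to\infty$, so $\hat f$ would be rational. But a morphism from the affine line to a semi-abelian variety is constant.
\end{proof}

In a semi-abelian variety, apply the lemma to $f$ modulo the stabilizer of $Z$. This recovers the logarithmic Bloch--Ochiai theorem \cite{nw}: $Z$ is a coset of a connected algebraic subgroup.

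\section{Completeness of the duality}
We first prove the converse of the duality for arbitrary St\"ackel systems.

\begin{prop}\label{p1}
Suppose that the trajectories are not all algebraic, and that an algebraic change of the time restores the Kowalewski--Painlev\'e property. Then there is a dual system, given by an invariant form on $G$, with the following property. Along every solution starting in a suitable open set, its time $\tau$ and the new time $\sigma$ are related by
\begin{equation}\label{rep}
\tau=P(\sigma)\qquad\text{or}\qquad \tau=Q(e^{c\sigma}).
\end{equation}
Here $P$ is a nonconstant polynomial and $Q$ is a nonconstant Laurent polynomial; they and $c\ne0$ may depend on the solution.

If the trajectory differentials have at most simple poles, then $\tau$ is linear in $\sigma$. In other words,
\begin{equation}\label{vel}
v=\rho\,\frac{\det\bs}{\det\widetilde\bs},
\end{equation}
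where $\rho$ is an algebraic function that is constant along the trajectories.
\end{prop}
\begin{proof}
Let $G_1$ be a quotient of $G$, and let $\h_1$ be the image of $\h$. Let $f:\bC\to G_1$ be a nonconstant holomorphic curve with $f'\in\h_1$ and Zariski closure $Z$. Call $f$ {\it admissible} if
\begin{itemize}
\item[(a)] the components of $f'$ are algebraic over $\bC(f)$;
\item[(b)] $\dim(T_zZ\cap\h_1)=1$ at a general point $z\in Z$.
\end{itemize}
After shrinking $D$, the curves $f_y$ of Lemma~\ref{l2} are admissible. Indeed, $\dim Y=\dim W=n$, so the components of $d\A(\xi)$ are algebraic over $\bC(W)$. Also $T_wW\cap\h$ is a line at a general point $w\in W$.

Condition (b) passes to a nonconstant projection of $f$ modulo a subgroup whose Lie algebra $\mathfrak b$ lies in $\h_1$ or in $T_zZ$. In both cases this follows from
\[
(T_zZ+\mathfrak b)\cap(\h_1+\mathfrak b)=(T_zZ\cap\h_1)+\mathfrak b .
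\]

Suppose that $f$ is admissible and $m=\dim Z\ge2$. We reduce $m$ in two steps.

First divide by the largest connected algebraic subgroup whose Lie algebra $\mathfrak b$ lies in $\h_1$. If $T_zZ\cap\mathfrak b\ne0$ at a general point, then (b) gives $f'\in\mathfrak b$. In that case $Z$ lies in a coset of the subgroup, so $T_zZ\subset\h_1$ and $m=1$, a contradiction. Hence the projection is generically finite on $Z$. The projected curve, again denoted by $f$, is admissible with the same $m$, and it satisfies the hypothesis of Lemma~\ref{l3}.

Next let $\Gamma=\Gamma(f)$. By (a), the field $E(f)$ has transcendence degree $m$ over $\bC$. By (\ref{kol}), $E$ has transcendence degree $m-\dim\Gamma$. The field $\bC(f\bmod\Gamma)$ is the function field of $Z/\Gamma$, so it has the same transcendence degree, and it is algebraic over $E$. Therefore $E$ is algebraic over $\bC(f\bmod\Gamma)$, and hence over $\bC(f\bmod\Gamma^{\rm t})$.

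If $f\bmod\Gamma^{\rm t}$ is constant, then $E=\bC$, so $f'$ is a nonzero constant, and we stop. Otherwise $f\bmod\Gamma^{\rm t}$ is admissible. Its closure has dimension less than $m$ by Lemma~\ref{l3}, and we repeat the reduction.

It remains to treat $m=1$. If the projection of $f$ to the semi-abelian quotient is nonconstant, Lemma~\ref{l3} shows that its group $\Gamma$ has dimension one. Its field $E$ is then $\bC$, so its derivative is a nonzero constant. If the projection is constant, $f-f(0)$ lies in the vector part. Then $\int_0^\sigma\theta(f')\,d\sigma$ is a linear coordinate of $f-f(0)$ for every invariant form $\theta$. This integral and its derivative are algebraic over $\bC(f)$, which has transcendence degree one.

In all cases we have found a quotient of $G$ and an invariant form $\theta$ on it such that
\[
\tau(\sigma,y)=\int_0^\sigma\theta(f_y')\,d\sigma
\]
is nonconstant in $\sigma$, and $\tau$ and $\tau'$ are algebraically dependent over $\bC$. If $G$ is semi-abelian, so are its quotients, and $\tau'$ is constant.

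We now remove the dependence of $\theta$ on $y$. Only countably many quotients can occur in the construction, and $\theta$ can be taken from a fixed basis on each of them. For given $\theta$ and $d$, consider the condition that the monomials $\tau^i(\tau')^j$ with $i+j\le d$ be linearly dependent. It is the vanishing of a Wronskian, so it defines an analytic subset of $D$. By Baire's theorem, one pair $(\theta,d)$ with $\theta(\xi)\not\equiv0$ serves for all $y\in D$. This $\theta$ defines the dual system. Shrink $D$ so that $\theta(\xi)$ has no zeros there.

By the classical theorem on Briot--Bouquet equations (see \cite{eln}), a meromorphic function on $\bC$ that is algebraically dependent with its derivative is rational in $\sigma$, rational in $e^{c\sigma}$, or elliptic. Since $\tau$ is entire, we obtain (\ref{rep}).

In the semi-abelian case, apply Baire's theorem to the condition $\tau''\equiv0$ instead. It shows that $\rho=\theta(\xi)$ is a first integral. Then $d\tau=\rho\,d\sigma$, and (\ref{dual}) gives (\ref{vel}).
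\end{proof}

Next we decide when such a change of the time exists.

\begin{prop}\label{p2}
Let the system be uniform, or let its trajectory differentials have at most simple poles. The following conditions are equivalent.
\begin{itemize}
\item[(i)] Some change of the time, possibly with auxiliary variables, restores the Kowalewski--Painlev\'e property.
\item[(ii)] The passage to the time of a dual system, together with an algebraic change of the dependent variables, restores this property.
\item[(iii)] Either $\dim W=n-1$, or $W+\exp(\bC a)=W$ for some nonzero $a\in\h$.
\end{itemize}
For a uniform system, (iii) is equivalent to $\dim G\le n$.
\end{prop}
\begin{proof}
We begin with the last assertion. In the uniform case the maps $\A_j$ differ by constants, by Lemma~\ref{l1}. Translate their common image so that it contains $0$, and let $W_i$ be the closure of the sum of $i$ copies of it. Then $W$ is a translate of $W_n$.

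In any quotient of $G$ the images of $W_0\subset W_1\subset\cdots$ gain one dimension at each step until they fill the quotient. Indeed, if two consecutive images coincide, they are invariant under the image of the curve, which generates the group. In particular $\dim W=\min(n,\dim G)$.

If $\dim W=n$ and $W$ is invariant under a connected algebraic subgroup $\Gamma\ne0$, we get
\[
n-\dim\Gamma=\min(n,\dim G-\dim\Gamma),
\]
so $\dim G=n$. Taking for $\Gamma$ the Zariski closure of $\exp(\bC a)$, we see that (iii) implies $\dim G\le n$. Conversely, if $\dim G=n-1$ then $\dim W=n-1$. If $\dim G=n$, then $W=G$ and $\h$ is a line.

(iii)$\Rightarrow$(ii). Let $\dim W=n$. Take $Y=W$, $L=\bC(X)$ and the constant vector field $\xi=a$. Its solutions $w+\exp(\sigma a)$ are entire. Its time is that of the dual system given by any invariant form with $\theta(a)=1$.

Let $\dim W=n-1$. Choose $j$ such that $q_j$ is not a first integral. Put $\tau=p_j$ if $F_j$ is nonconstant, and $\tau=q_j$ otherwise. Then $d\tau$ has the shape (\ref{dual}). In the variables $(\A,\tau)\in W\times\bC$ the motion is a translation of $\tau$.

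(ii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(iii). We may assume $\dim W=n$. After shrinking $D$, the curves $f_y$ of Lemma~\ref{l2} are nonconstant. By (M) they satisfy the hypothesis of Lemma~\ref{l3}. So for every $y\in D$ there is a subgroup $\Gamma=\Gamma(f_y)^{\rm t}\ne0$ with $\A(y)+\Gamma\subset W$. There are countably many such subgroups, and each inclusion is an analytic condition on $y$. By Baire's theorem one $\Gamma$ serves for all $y$. Since $\A(D)$ is Zariski dense in $W$, we obtain $W+\Gamma=W$. In the uniform case this gives $\dim G=n$, as shown above.

In the case of simple poles, take instead for $\Gamma$ the subgroup of which the closure of $f_y$ is a coset. It equals $\Gamma^{\rm t}$, since $G$ is semi-abelian. Its Lie algebra contains the values of $f_y'$, and hence a nonzero vector $a\in\h$. The same argument gives $W+\Gamma=W$ for one such $\Gamma$, which is (iii).
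\end{proof}

For differentials of the first kind we can allow essential singularities and natural boundaries. The proof pairs divisors with the invariant transverse volume, a standard device in the theory of foliations.

\begin{prop}\label{p3}
Let the trajectory differentials be holomorphic, and suppose that the trajectories are not all algebraic. Suppose that after an algebraic change of the time the solutions are single-valued for almost all initial points. Then condition (iii) holds. Moreover, (\ref{vel}) holds for every dual system given by an invariant form on $G$.
\end{prop}
\begin{proof}
Here $G$ is an abelian variety. Enlarge $L$ to a Galois extension of $\bC(Y)$ with group $\Sigma$. Fix an invariant form $\theta$ and put $\rho=\theta(\xi)$. We prove that $\xi(\rho)=0$, and we may assume that $\rho$ is nonconstant. Choose a smooth projective model $M$ of $L$ on which $\Sigma$ acts regularly and $\rho:M\to\mathbb P^1$ is a morphism. The map $\A$ and the form $\Omega=\omega_2\wedge\dots\wedge\omega_n$ are holomorphic on $M$.

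We claim that $\Omega$ restricts to zero on every component $\Delta$ of $\rho^{-1}(\infty)$. Suppose not. Near a general point of $\Delta$, a local equation of $\Delta$ and primitives $\beta_2,\dots,\beta_n$ of $\omega_2,\dots,\omega_n$ form a coordinate system. The trajectories are the curves $\beta={\rm const}$.

The stabilizer of this point in $\Sigma$ is cyclic and fixes $\Delta$ pointwise. It commutes with $\xi$, so it maps each of these curves to itself. Hence it preserves $\omega_2,\dots,\omega_n$. By Lemma~\ref{l1} its elements change $\A$ by constants, and these constants vanish because $\Delta$ is fixed. So near the image point $\A$ is a holomorphic map on $M/\Sigma$.

There we have coordinates $(w,\beta)$ in which the image of $\Delta$ is $w=0$, and
\[
\xi=w^m\,u(w,\beta)\,\partial_w
\]
with $u$ holomorphic and nowhere zero. Since $\A$ is holomorphic and $\rho$ has a pole, $m<0$. Along each nearby trajectory, $\sigma-\sigma_0=\int_0^w w^{-m}u^{-1}dw$ vanishes to order $1-m\ge2$. Thus an open set of solutions has an algebraic branch point. As $M/\Sigma$ is birational to $Y$, this contradicts the hypothesis, and the claim follows.

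The fibres of $\rho$, counted with multiplicities, are homologous. So the integral of the closed form $i^{(n-1)^2}\Omega\wedge\overline\Omega$ over a fibre does not depend on the fibre. It is zero over $\rho^{-1}(\infty)$. The form is semipositive, so $\Omega$ vanishes on every fibre, that is, $d\rho\wedge\Omega=0$. Contraction with $\xi$ gives $\xi(\rho)=0$.

This proves (\ref{vel}). It also shows that $f_y'$ is constant. Hence the $f_y$ extend to entire curves in $W$, and the last part of the proof of Proposition~\ref{p2} gives (iii).
\end{proof}

\section{Examples}
\noindent{\it 1. Polynomial potentials.}
\medskip

\noindent Consider the uniform system with the separated equations
\begin{equation}\label{ben}
\kappa(q_j)\,p_j^2=F(q_j),\qquad
F(\lambda)=\alpha_1s(\lambda)+\sum_{k=2}^n\alpha_k\lambda^{n-k}-V(\lambda).
\end{equation}
Here $\kappa\ne0$, $s$ and $V$ are polynomials with $\deg\kappa\le n+1$ and $\deg s\ge n-1$. If $n=2$ we take $s=\lambda$. Put $z=\kappa p$ and
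\[
N=\deg\kappa+\max(\deg s,\deg V).
\]
The trajectory differentials are proportional to $\lambda^i\,d\lambda/z$, $0\le i\le n-2$, on the curve $z^2=\kappa F$. By {\it generic levels} we mean that $(\alpha_1,\dots,\alpha_{n-1})$ avoids a proper algebraic subset, and that $\alpha_n$ then avoids a countable set.

\begin{prop}\label{p4}
On a generic level of (\ref{ben}), some change of the time restores the Kowalewski--Painlev\'e property if and only if $N\le2n+2$. If $N\ge2n+3$ and $\kappa$ has no multiple roots, no algebraic change of the time even makes the solutions single-valued.
\end{prop}
\begin{proof}
Let $N\le2n+2$. Regard $\kappa F$ as a binary form of degree $2n+2$. Then $z^2=\kappa F$ is an irreducible, possibly singular, curve of arithmetic genus $n$. Its regular differentials are $\lambda^i\,d\lambda/z$, $0\le i\le n-1$, and they come from the invariant forms on its $n$-dimensional generalized Jacobian \cite{ros}. So the dual system with the first row $\lambda^{n-1}/\kappa$ is a linear flow on this group.

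Let $N\ge2n+3$. By Propositions~\ref{p2} and~\ref{p3} it is enough to prove $\dim G>n$. Write $\kappa=\kappa_1^2\kappa_0$ with $\kappa_0$ free of multiple roots. Then $l=\deg\kappa_1\le n-1$. The curve $\C$ is $w^2=\kappa_0F$, of genus $g=[(N-1)/2]-l$. Let $\C^\circ$ be the complement of the points over the roots of $\kappa_1$.

We claim that on a generic level every cycle $\gamma$ in $\C^\circ$ with $\oint_\gamma d\lambda/z=0$ is homologous to zero in $\C$. The proof is the usual Picard--Lefschetz argument.

Write $F=\alpha_n-\phi(\lambda)$. For general $\alpha_{n-1}$ the critical points of $\phi$ are nondegenerate. Moreover, the values of $\phi$ at these points and at the different roots of $\kappa$ are all distinct, because the derivative of such a value with respect to $\alpha_{n-1}$ is minus the point itself. Fix such a $\phi$ and vary $\alpha_n$. Let $\Lambda\subset H_1(\C,\mathbb Q)$ consist of the classes of those rational cycles of $\C^\circ$ whose period vanishes identically in $\alpha_n$. This subspace is invariant under monodromy. There are countably many cycles, so it suffices to prove $\Lambda=0$.

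Join a base value of $\alpha_n$ by disjoint arcs to the values of $\phi$ at its critical points and at the roots of $\kappa_0$, avoiding its values at the other roots of $\kappa$. An arc of the first type lifts to an edge joining two roots of $F$. An arc of the second type lifts to an edge joining a root of $F$ to a root of $\kappa_0$. The monodromy of $\phi$ is transitive, so these edges form a tree on the finite branch points of $\C$. The cycles $\delta$ over the edges span $H_1(\C,\mathbb Q)$, and $\delta\cdot\delta'=\pm1$ for adjacent edges. The loop around an arc acts by
\[
\gamma\mapsto\gamma\pm\epsilon\,(\gamma\cdot\delta)\,\delta ,
\]
with $\epsilon=1$ for the first type and $\epsilon=2$ for the second.

If $\Lambda\ne0$, some element of $\Lambda$ has nonzero intersection with some $\delta$. Then $\delta\in\Lambda$. Moving along the tree, we find that $\Lambda$ is the whole space. Take an edge of the first type, with cycle $\delta_0$ and critical point $c$. There is a cycle $\gamma$ with identically vanishing period and $\gamma\cdot\delta_0\ne0$. For this edge the Picard--Lefschetz formula holds in $\C^\circ$ as well, so the period over $\delta_0$ vanishes identically. But as $\alpha_n\to\phi(c)$ this period tends to
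\[
\pm2\pi i\,\bigl(-\kappa(c)\phi''(c)/2\bigr)^{-1/2}\ne0 .
\]
This contradiction proves the claim.

By uniformity, $G=J/B_1$, where $J$ is the generalized Jacobian of $\C$ and $d\lambda/z$ vanishes on the connected subgroup $B_1$. We have $H_1(J)=H_1(\C^\circ)$. By the claim, $H_1(B_1)$ maps to zero in the homology of the ordinary Jacobian. So $B_1$ maps to zero in that Jacobian, which is therefore a quotient of $G$.

Thus the invariant forms on $G$ include the $g$ holomorphic differentials $\lambda^i\kappa_1\,d\lambda/z$, $0\le i<g$. They also include the $l$ trajectory differentials $\lambda^i\,d\lambda/z$, $0\le i<l$. All these are independent, so $\dim G\ge g+l=[(N-1)/2]>n$.
\end{proof}

Take $s=\lambda^{n-1}$ and $V=\lambda^{n-1+m}$ with $m\geq1$. In elliptic coordinates on $\mathbb R^n$ we have $\deg\kappa=n$, and the potential has degree $2m$ in the Cartesian variables. The Kowalewski--Painlev\'e property is attainable exactly up to degree six. In parabolic coordinates $\deg\kappa=n-1$ and the potential has degree $m$. The property is attainable exactly up to degree four.

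The first excluded case in the plane has $\kappa=\lambda$, $V=\lambda^6$ and $N=7$. With $q_1+q_2=x$ and $q_1q_2=-y^2/4$ it is
\[
H=p_x^2+p_y^2+x^5+x^3y^2+\frac3{16}\,xy^4 ,
\]
the weak Painlev\'e example of \cite{rdg}. On a generic level no algebraic change of the time and of the variables removes its branching. No change with auxiliary variables makes its solutions meromorphic.

\medskip
\noindent{\it 2. The Holt and H\'enon--Heiles systems.}
\medskip

\noindent Allow now any $s$ in (\ref{ben}). Suppose that on a given level $\kappa F$ has degree $2n+1$ or $2n+2$ and no multiple roots, and that the trajectories are not all algebraic. Then $G$ is isogenous to the Jacobian of $\C$. By Proposition~\ref{p3}, the time of the system with the first row $\lambda^{n-1}/\kappa$ is the only algebraic change of the time that makes the solutions single-valued, up to a factor constant on the trajectories.

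The Holt system of \cite[Sect.~5]{ts} has $n=2$, $\kappa=\lambda$, $s=\lambda^2$ and $\deg V=4$. On such levels the known passage to the H\'enon--Heiles time is therefore unique in this sense.

\medskip
\noindent{\it 3. A system for which the substitution (\ref{rep}) is needed.}
\medskip

\noindent Take $n=4$, $U_j=-1/4$, $\alpha=0$ and $p_j=1/2$, so that $\omega_{kj}=s_{kj}\,dq_j$. Put
\[
x=q_1+q_2,\qquad b=q_1^3+q_2^3,\qquad w=q_1^2+q_2^2=\frac{x^3+2b}{3x},
\]
and define the St\"ackel matrix by
\[
\omega_1=dq_1,\quad\omega_2=db,\quad
\omega_3=\frac{dq_3}{q_3}-dx,\quad\omega_4=\frac{dq_4}{q_4}-dw .
\]
In the variables $(b,x,q_3,q_4)$ and the time $d\sigma=dx/x$, the solutions
\[
x=x_0e^\sigma,\qquad q_3=c_3e^{x},\qquad q_4=c_4e^{w}
\]
are entire. The dual time $\tau=x$ is an exponential of $\sigma$, as in (\ref{rep}). We show that the time of no dual system restores the Kowalewski--Painlev\'e property.

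Suppose that $d\sigma=\sum u_j(q_j)\,dq_j$, with rational $u_j$, does restore it. The map $(b,x,w,q_3,q_4)$ to the group $\bC^3\times(\bC^*)^2$ is a sum of maps of the four curves and satisfies (M). This is all that the proofs of Lemma~\ref{l2} and Proposition~\ref{p1} use. So $x$ and $w$ are entire in $\sigma$, and $x$ has no zeros when $b\ne0$. Also, some nonconstant linear combination of $x$ and $w$ has the form (\ref{rep}). Hence $x$ has order at most one, and $x=x_0e^{\rho\sigma}$.

The function $\rho=x'/x$ is thus a rational first integral. Since $x,e^x,e^w$ are algebraically independent along a general trajectory, $1/\rho=k(b)$ for a rational function $k\ne0$. Along the trajectories $dq_1:dq_2=q_2^2:-q_1^2$, so the equation $d\sigma=k\,dx/x$ becomes
\[
u_1q_2^2-u_2q_1^2+q_3u_3\,(q_2^2-q_1^2)+2q_4u_4\,q_1q_2(q_2-q_1)=k(b)\,(q_2-q_1).
\]
It follows that $q_3u_3$ and $q_4u_4$ are constants. Absorbing them into $u_1$ and $u_2$, we get
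\[
u_1(q_1)\,q_2^2-u_2(q_2)\,q_1^2=k(q_1^3+q_2^3)\,(q_2-q_1).
\]
This shows that $u_1$ is regular at $0$. The terms of orders $0$ and $1$ in $q_1$ give $k(q_2^3)=u_1(0)\,q_2$ and $k(q_2^3)=-u_1'(0)\,q_2^2$. Hence $k=0$, a contradiction.

So the nonlinear substitutions cannot be omitted from Proposition~\ref{p1}, and the hypothesis of Proposition~\ref{p2} cannot be dropped.

\section{Conclusions}
For St\"ackel systems with non-algebraic trajectories, the duality accounts for all algebraic changes of the time that lead to meromorphic solutions, up to the substitutions (\ref{rep}). For uniform systems the obstruction is the inequality $\dim G>n$. When it holds, the branching is a property of the trajectories and does not come from their parametrization.

Two questions remain open. We have no existence criterion for non-uniform systems whose trajectory differentials have multiple poles, where the third example shows that condition (iii) is not necessary. We also do not know whether, for differentials with poles, single-valued solutions with essential singularities or natural boundaries can occur in cases where meromorphic ones cannot.

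\end{document}
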